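\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Prescribed temperatures on an AF algebra]{A direct construction of flows with prescribed temperatures on an AF algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Thomsen's theorem that every compact set of real numbers containing zero is the set of inverse temperatures of a periodic flow on a simple unital AF algebra. The algebra can be prescribed, as long as it is infinite dimensional, and the only classification theorem used is the one for AF algebras.
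\end{abstract}

\maketitle

\section{Introduction}

Bratteli, Elliott and Herman showed in \cite{BEH} how to prescribe the inverse temperatures at which a flow on a simple unital $C^*$-algebra has KMS states. It took forty years before this was done on an AF algebra. By a theorem of Powers and Sakai, \cite{PS}, a flow on a unital AF algebra which misses a single temperature is not approximately inner, and such flows are hard to find. Kishimoto found flows that are not approximately inner on simple AF algebras, \cite{Ki}, and Matui and Sato found them on UHF algebras, \cite{MS}. Thomsen then proved in \cite{Th2} that on certain simple AF algebras from \cite{BEH} every compact set containing zero occurs. His theorem was extended to all infinite dimensional simple unital AF algebras and to more general temperature sets in \cite{Th3} and \cite{ET}, and beyond AF algebras in \cite{EST}, \cite{ES} and \cite{N}.

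In \cite{Th2}, \cite{Th3} and \cite{ET} the flow is the dual action on a corner of $B\rtimes_\gamma\Z$, where $B$ is a stable AF algebra. Its KMS states can be read off from $K_0(B)$, and the difficulty is to prove that the crossed product is AF. To this end $\gamma$ is tensored with an automorphism of the Jiang--Su algebra $\mathcal Z$ with the weak Rohlin property. One then proves that the crossed product is simple and $\mathcal Z$-stable, determines all its traces, and applies the classification of simple nuclear $\mathcal Z$-stable $C^*$-algebras in the UCT class, \cite{CETWW}. All the proofs we know of depend on such a classification theorem.

Here we prove directly that the crossed product is AF, so that none of these steps is needed. We choose $\gamma$ with exact Rohlin towers. On a finite dimensional subalgebra of $B$ it is implemented both by the canonical unitary $u$ and by a unitary $v$ which generates a finite dimensional algebra together with that subalgebra (Lemma \ref{inner}). The discrepancy between $u^N$ and $v^N$ is a product of two unitaries with finite spectrum, whatever $N$ is (Lemma \ref{two}). When it is spread over a tower of height $N$, an error of at most $2\pi/N$ remains (Proposition \ref{AF}).

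Several ingredients are borrowed. The use of the dual action and the description of its KMS states go back to \cite{BEH}, and our dimension group is that of \cite[Section 4]{Th3}, with a single trace in place of a face. For the Rohlin property in related settings, see \cite{R} and \cite{EK}. Spreading a unitary over a tower is Berg's technique, \cite{Be}, in the form familiar from \cite{HO} and from the AF embeddings of crossed products in \cite{V} and \cite{Bn}. Lemma \ref{two} adapts the factorization of band unitaries of index zero due to Gross, Nesme, Vogts and Werner, \cite{GNVW}; the index is Kitaev's, \cite{Kt}, and here it takes values in $K_0(B)$. What appears to be new is that these ideas together can replace the classification theorem.

\section{Statement of results}

Weights and traces are understood to be non-zero, densely defined and lower semi-continuous. As in \cite{Th2}, a weight $\omega$ is a $\beta$-KMS weight for the flow $\theta$ when it is $\theta$-invariant and
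$\omega(a^*a)=\omega\bigl(\theta_{-i\beta/2}(a)\theta_{-i\beta/2}(a)^*\bigr)$
for all $a$ in the domain of $\theta_{-i\beta/2}$. For an invariant state it is equivalent that $\omega(ab)=\omega(b\theta_{i\beta}(a))$ for all $a,b$ in some, or any, dense invariant $*$-algebra of analytic elements, \cite{BR}.

\begin{thm}\label{main}
Let $A$ be an infinite dimensional simple unital AF algebra and $K\subseteq\R$ a compact set containing $0$. Then $A$ has a $2\pi$-periodic flow with exactly one $\beta$-KMS state for $\beta\in K\setminus\{0\}$ and none for $\beta\notin K$. Its $0$-KMS states are all the trace states of $A$.
\end{thm}

In this generality the statement is from \cite{Th3}. It contains the two main theorems of \cite{Th2}, which we now recall. Let $F$ be a non-empty compact subset of $]0,1[$. Order $G_0=\Z[t,t^{-1},(1-t)^{-1}]$ by the cone $G_F^+$ consisting of $0$ and the functions that are strictly positive on $F$. This is a simple dimension group, \cite[Corollary 2.2]{BEH}. Let $A_F$ be the corresponding stable AF algebra and $p\in A_F$ a projection of class $1$. Let $F_1$ be another compact subset of $]0,1[$, possibly empty.

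\begin{thm}\label{stable}
$A_F$ has a $2\pi$-periodic flow $\theta$ with the following properties.
\begin{itemize}
\item For $\beta\neq0$ a $\beta$-KMS weight exists if and only if $\frac{e^{-\beta}}{1+e^{-\beta}}\in F_1$, and it is then unique up to a scalar factor.
\item Every trace is $\theta$-invariant, and the $0$-KMS weights form a cone affinely homeomorphic to that of the non-zero bounded Borel measures on $F$.
\end{itemize}
\end{thm}

\begin{thm}\label{unital}
$pA_Fp$ has a $2\pi$-periodic flow $\theta$ with the following properties.
\begin{itemize}
\item For $\beta\neq0$ a $\beta$-KMS state exists if and only if $\frac{e^{-\beta}}{1+e^{-\beta}}\in F_1$, and it is then unique.
\item Every trace is $\theta$-invariant, and the $0$-KMS states form a simplex affinely homeomorphic to that of the Borel probability measures on $F$.
\end{itemize}
\end{thm}

In both theorems the traces carry the topology of pointwise convergence on $pA_Fp$. In \cite{Th2} it is also assumed that $1/2$ belongs to both or neither of $F$ and $F_1$; we do not need this. Note that Theorem \ref{main}, applied to a UHF algebra, gives a counterexample to the Powers--Sakai conjecture. The unbounded temperature sets of \cite{Th3} and \cite{ET} are not treated here.

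\section{Preparatory lemmas}

Besides the basic theory of $K_0$ and of AF algebras we use the following general results. A finite dimensional subalgebra always means a $*$-subalgebra.

\begin{enumerate}
\item[(A)] (\cite{E}, \cite{EHS}.) An AF algebra is determined by its scaled dimension group. Every countable dimension group $H$, with the scale $H^+$, belongs to a $*$-algebra $\cB$ which is the union of an increasing sequence of finite dimensional $C^*$-algebras. Every order automorphism of $H$ is induced by an automorphism of $\cB$. When $D$ is a finite dimensional $C^*$-algebra, every positive homomorphism $K_0(D)\to H$ is induced by a $*$-homomorphism $D\to\cB$, unique up to conjugation by a unitary in $\cB+\C1$.
\item[(B)] (\cite{EHS}, \cite[Chapter 14]{G}.) Let $A$ be an infinite dimensional simple unital AF algebra with tracial state space $T$. The functions $\tau\mapsto\tau(g)$, $g\in K_0(A)$, are uniformly dense in the continuous affine real functions on $T$. A non-zero $g$ is positive if and only if $\tau(g)>0$ for all $\tau\in T$.
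\item[(C)] (\cite[Theorem 2.2]{Br}.) A separable unital $C^*$-algebra is AF if each of its finite subsets can be approximated arbitrarily well from a finite dimensional subalgebra.
\item[(D)] (\cite{PV}.) If $K_1(B)=0$, the map $K_0(B)\to K_0(B\rtimes_\gamma\Z)$ is onto, and its kernel is the range of $1-\gamma_*$.
\item[(E)] (\cite[Theorem 2.4]{Th1}, based on \cite{LN}.) If $p$ is a full projection fixed by a flow, restriction followed by normalization is a bijection from the rays of $\beta$-KMS weights onto the $\beta$-KMS states of the corner defined by $p$.
\end{enumerate}
The last result is only used to pass from Theorem \ref{unital} to Theorem \ref{stable}.

Fix $A$ and $K$ as in Theorem \ref{main}, and fix a point $\tau_0$ in the tracial state space $T$ of $A$. Put $G=K_0(A)$, $\one=[1_A]$, and
$$
L=\{e^{-\beta}:\beta\in K\},\qquad X=(T\times\{1\})\cup(\{\tau_0\}\times L).
$$
Let $H=G[x,x^{-1}]$ be the group of Laurent polynomials with coefficients in $G$. An element $f=\sum_n g_nx^n$ defines a continuous function
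$$
\hat f(\tau,s)=\sum_n\tau(g_n)s^n
$$
on the compact set $X$. Set $\|f\|=\max_X|\hat f|$, and order $H$ by declaring that $f>0$ when $\hat f>0$ everywhere on $X$. Multiplication by $x$ is an order automorphism. By (B), the inclusion $G\subseteq H$ and the evaluation $f\mapsto f(1)\in G$ are positive. Applying (B) to each coefficient we also get:
\begin{equation}\label{div}
\text{For $f\in H$ and $c\in\R$ the function $c\hat f$ is in the closure of $\{\hat h:h\in H\}$.}
\end{equation}
In particular there are elements $k>0$ with $\|k\|$ arbitrarily small.

\begin{lemma}\label{dim}
$H$ is a simple dimension group.
\end{lemma}

\begin{proof}
$H$ is unperforated because $G$ is torsion free, and every $f>0$ is an order unit because $X$ is compact. For the Riesz interpolation property it suffices to consider strict inequalities $f_i<h_j$, $i,j=1,2$. Interpolating in $G$ between $f_i(1)+k$ and $h_j(1)-k$, for a small $k>0$ in $G$, we get $g\in G$ with $f_i(1)<g<h_j(1)$. On $\{\tau_0\}\times L$, some proper convex combination of $\max_i\hat f_i$ and $\min_j\hat h_j$ takes the value $\tau_0(g)$ at $s=1$. By Weierstrass' theorem it is a uniform limit of functions $\tau_0(g)+(s-1)P(s)$ with $P$ a polynomial, and the coefficients of $P$ can be taken from the dense group $\tau_0(G)$. Hence $f_i<g+(x-1)h<h_j$ for some $h\in H$.
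\end{proof}

A state on $H$ is a positive homomorphism $\phi:H\to\R$ with $\phi(\one)=1$.

\begin{lemma}\label{eigen}
Let $s>0$, $s\ne1$. There is a state $\phi$ on $H$ with $\phi(xf)=s\phi(f)$ for all $f$ if and only if $s\in L$, and it is then unique.
\end{lemma}

\begin{proof}
When $s\in L$, the map $f\mapsto\hat f(\tau_0,s)$ is such a state. Conversely, let $\phi$ be one. If $\|f\|<m/n$ with $m,n\in\mathbb N$, then $-m\one<nf<m\one$. Thus $|\phi(f)|\le\|f\|$. For $g\in G$ the function defined by $(x-1)g$ vanishes on $T\times\{1\}$, so
$$
|s-1|\,|\phi(g)|\le\|(x-1)g\|=|\tau_0(g)|\max_{t\in L}|t-1|.
$$
Replace $g$ by $ng-m\one$, divide by $n$ and let $m/n\to\tau_0(g)$. This gives $\phi(g)=\tau_0(g)$, which determines $\phi$. If $s\notin L$, there is a polynomial $P$ with integer coefficients which is strictly positive on $L$ and negative at $s$. Then $P(x)\one>0$ and $\phi(P(x)\one)=P(s)<0$, a contradiction.
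\end{proof}

Let $\cB$ be the algebra which (A) associates with $H$. Its completion $B$ is a simple AF algebra. Given an automorphism $\gamma$ of $\cB$, let $u$ be the canonical unitary multiplier of $C=B\rtimes_\gamma\Z$, so that $ubu^*=\gamma(b)$. The elements of $\cC_n=\cB u^n$ are called homogeneous of degree $n$, and $\cC=\sum_n\cC_n$ is a dense $*$-subalgebra of $C$.

A \emph{tower of height $N$} is a family of mutually orthogonal projections $e_i\in\cB$ indexed by $i\in\Z/N\Z$. We say that $c\in\cC_n$ is \emph{adapted} to the tower when
$$
c=\sum_i ce_i\qquad\text{and}\qquad ce_i=e_{i+n}c\ \text{ for all }i.
$$
The adapted elements of each degree form a vector space, and products and adjoints of adapted elements are adapted.

\begin{lemma}\label{tower}
There is an automorphism $\gamma$ of $\cB$, inducing multiplication by $x$ on $H$, such that for every $N\geq2$ every finite set of homogeneous elements is adapted to some tower of height $N$.
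\end{lemma}

\begin{proof}
Finitely many homogeneous elements can be written as products of elements of $W\cup uW\cup(uW)^*$ for a finite dimensional $W\subseteq\cB$. It is therefore enough that for each such $W$ and each $N$ there is a tower of height $N$ with
\begin{equation}\label{rohlin}
a=\sum_iae_i,\qquad ae_i=e_ia,\qquad\gamma(ae_i)=e_{i+1}\gamma(a)\qquad(a\in W).
\end{equation}
Let $\gamma'$ be any automorphism inducing $x$. We first show that, for given $W$ and $N$, an inner perturbation $\gamma$ of $\gamma'$ satisfies \eqref{rohlin} and agrees with $\gamma'$ on $W$.

Choose a finite dimensional $W'\subseteq\cB$ containing $W$ and $\gamma'(W)$. Its projections have finitely many classes in $H$. These lie in $G'[x,x^{-1}]$ for a finitely generated, and hence free, subgroup $G'\subseteq G$. For each non-zero $j\in\Z/N\Z$ use (B) to choose a homomorphism $\lambda_j:G'\to G$ such that $\widehat{\lambda_j(g)}$ is close to $\hat g/N$ for all $g$ in a basis of $G'$. Then $\lambda_0(g)=g-\sum_{j\neq0}\lambda_j(g)$ has the same property. Define $\kappa_i:G'[x,x^{-1}]\to H$ by
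$$
\kappa_i\Bigl(\sum_ng_nx^n\Bigr)=\sum_n\lambda_{i-n}(g_n)x^n .
$$
Then $\sum_i\kappa_i(f)=f$ and $\kappa_{i+1}(xf)=x\kappa_i(f)$. If the approximations are good enough, $\kappa_i[q]>0$ for every non-zero projection $q\in W'$, since its function is close to that of $[q]$ divided by $N$.

By (A) there is a $*$-homomorphism $W'\otimes\C^N\to\cB$ taking $[q\otimes\delta_i]$ to $\kappa_i[q]$, and after a conjugation it takes $a\otimes1$ to $a$. Let $e_i$ be the image of $1_{W'}\otimes\delta_i$. The first two identities in \eqref{rohlin} then hold on $W'$. The two $*$-homomorphisms $W\otimes\C^N\to\cB$ given by
$$
a\otimes\delta_i\mapsto\gamma'(ae_i)\qquad\text{and}\qquad a\otimes\delta_i\mapsto e_{i+1}\gamma'(a)
$$
agree on $K_0$ because $x\kappa_i[q]=\kappa_{i+1}(x[q])$. So an inner perturbation $\gamma$ of $\gamma'$ satisfies $\gamma(ae_i)=e_{i+1}\gamma'(a)$. Summing over $i$ we get $\gamma=\gamma'$ on $W$, and \eqref{rohlin} follows.

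Now write $\cB$ as an increasing union of finite dimensional algebras $B_n$, and let $(N_n)$ be a sequence in which each $N\ge2$ occurs infinitely often. Start with any $\gamma_1$ inducing $x$. Obtain $\gamma_{n+1}$ from $\gamma_n$ as above, using $N_n$ and an algebra $W_n$ which contains $B_n$, $\gamma_n^{-1}(B_n)$, and the algebra $W_{n-1}$ and the tower from the preceding step. For every $b\in\cB$ the sequence $\gamma_n(b)$ is eventually constant. The limit $\gamma$ is onto since $B_n\subseteq\gamma(W_n)$, and it satisfies \eqref{rohlin} for each pair $W_n,N_n$.
\end{proof}

\section{Proof of the main result}

Fix $\gamma$ as in Lemma \ref{tower}.

\begin{lemma}\label{inner}
For every finite dimensional $W\subseteq\cB$ there is a unitary $v\in\cC+\C1$ such that $vav^*=\gamma(a)$ for $a\in W$ and $C^*(W,v)$ is finite dimensional.
\end{lemma}

\begin{proof}
For $f,f'>0$ in $H$ write $f\sim f'$ when projections in $\cB$ with these classes are Murray--von Neumann equivalent in $\cC$. This equivalence relation respects sums, and $f\sim xf$. We claim that
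\begin{equation}\label{claim}
f\sim f(1)\qquad\text{for all }f>0.
\end{equation}
Write $f(1)=f+(x-1)h$. Choose $k>0$ so small that $(2+x)k$ is less than both $f$ and $f(1)$, and then $m\in\mathbb N$ with $|\hat h|<m\hat k$. By \eqref{div} there are $0=h_0,h_1,\dots,h_m=h$ in $H$ with $\hat h_j$ as close to $\frac jm\hat h$ as we wish. Put $f_j=f+(x-1)h_j$ and $d_j=h_{j+1}-h_j$. Then $\hat f_j$ is close to a convex combination of $\hat f$ and $\widehat{f(1)}$, and $\hat d_j$ is close to $\hat h/m$. So we may assume that $f_j>(2+x)k$ and $-k<d_j<k$. It follows that $r_j=f_j-(k+d_j)-xk>0$ and
$$
f_j=r_j+(k+d_j)+xk\ \sim\ r_j+x(k+d_j)+k=f_{j+1}.
$$
This proves \eqref{claim}.

Choose a finite dimensional $W'\subseteq\cB$ containing $W$ and $\gamma(W)$. By (A) there is a $*$-homomorphism $\rho:W'\to\cB$ with $[\rho(q)]=[q](1)$ for all projections $q\in W'$. Apply \eqref{claim} to one minimal projection in each summand of $W'$ and use matrix units to get $y\in\cC$ such that $y^*y=1_{W'}$ and $yay^*=\rho(a)$ for $a\in W'$. The maps $\rho$ and $\rho\circ\gamma$ agree on $K_0(W)$. By (A) there is therefore $b\in\cB$ with $b^*b=\rho(1_W)$ and $b\rho(a)b^*=\rho(\gamma(a))$ for $a\in W$. Now $\rho(W)$ and $b$ generate a finite dimensional subalgebra of $yy^*\cB yy^*$. Hence $W$ and the partial isometry $y^*by$ generate a finite dimensional algebra $E\subseteq\cC$. Let $v\in E+\C1$ be a unitary extending $y^*by$.
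\end{proof}

\begin{lemma}\label{two}
Let $q\in\cB$ be a projection. Every unitary $w\in q\cC q$ is a product of two unitaries in $q\cC q$ with finite spectrum.
\end{lemma}

\begin{proof}
Let $\cM$ be the unital $*$-algebra of matrices $c=(c_{ij})_{i,j\in\Z}$ such that $c_{ij}\in q\cC_{i-j}q$, and $c_{ij}=0$ when $|i-j|$ is large. Let $\sigma$ be its shift automorphism, $\sigma(c)_{ij}=c_{i-1,j-1}$. For $I\subseteq\Z$ let $P_I$ be the diagonal matrix with $q$ in the places $i\in I$ and $0$ elsewhere. When $I$ is finite, the map $c\mapsto(u^{-i}c_{ij}u^j)$ identifies $P_I\cM P_I$ with a corner of a matrix algebra over $\cB$. Thus $P_I\cM P_I$ is an increasing union of finite dimensional $C^*$-algebras, its projections have classes in $H$, and two of them with the same class are unitarily equivalent in it. Note that $[P_{\{0\}}]=[q]$ and that $\sigma$ multiplies classes by $x^{-1}$.

Write $w=\sum_nw_n$, where $w_n\in q\cC_nq$, and choose $r\geq1$ such that $w_n=0$ for $|n|>r$. The matrix $V=(w_{i-j})$ is a unitary in $\cM$ fixed by $\sigma$. Since it moves indices by at most $r$,
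$$
VP_{[0,\infty)}V^*=Q+P_{[r,\infty)}
$$
for a projection $Q\le P_{[-r,r)}$. Subtracting from this identity its image under $\sigma$ we get $VP_{\{0\}}V^*+\sigma(Q)=Q+P_{\{r\}}$, where both sums are orthogonal. Therefore
$$
(1-x^{-1})[Q]=(1-x^{-r})[q]=(1-x^{-1})[P_{[0,r)}].
$$
Multiplication by $1-x^{-1}$ is injective on Laurent polynomials. So $[Q]=[P_{[0,r)}]$, and $Z_0QZ_0^*=P_{[0,r)}$ for a unitary $Z_0$ in $P_{[-r,r)}\cM P_{[-r,r)}$.

Put $N=2r$, $Z=\sum_{k\in\Z}\sigma^{kN}(Z_0)$ and $Y=ZV$. The unitary $Y$ commutes with $P_{[0,\infty)}$. It is fixed by $\sigma^N$, so it commutes with $P_{[kN,\infty)}$ for all $k$. Thus $Y$, like $Z$, is block diagonal, and its blocks are translates of a single finite block. It follows that $Y$ and $Z$ are annihilated by non-zero polynomials.

It remains to transfer the identity $V=Z^*Y$ to $q\cC q$. The matrices $Y$ and $Z$ have finitely many distinct entries. Choose a tower of height $N$ to which these entries and $q$ are adapted. On the $*$-algebra of $\sigma^N$-invariant matrices in $\cM$ with adapted entries, define
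$$
\mu(c)=\sum_{j=0}^{N-1}\sum_{i\in\Z}c_{ij}e_j .
$$
The term $c_{ij}e_j=e_ic_{ij}$ depends only on $(i,j)$ modulo $(N,N)$. Hence $\mu(c^*)=\mu(c)^*$, and $\mu(c)e_k=\sum_ic_{ik}e_k$ for all $k\in\Z$. The latter gives
$$
\mu(c)\mu(d)=\sum_{j=0}^{N-1}\sum_k\mu(c)e_kd_{kj}=\sum_{j=0}^{N-1}\sum_{i,k}c_{ik}d_{kj}e_j=\mu(cd).
$$
So $\mu$ is a unital $*$-homomorphism into $q\cC q$, and $w=\mu(V)=\mu(Z)^*\mu(Y)$ is the required factorization.
\end{proof}

\begin{prop}\label{AF}
$C$ is an AF algebra.
\end{prop}

\begin{proof}
Any finite subset of $\cC$ lies in the $*$-algebra generated by $D_0$ and $u1_{D_0}$ for some finite dimensional $D_0\subseteq\cB$. Let $N\ge2$. We shall find a finite dimensional subalgebra of $C+\C1$ containing $D_0$ and an element within $2\pi/N$ of $u1_{D_0}$. By (C) it follows that $C+\C1$, and hence $C$, is AF.

Let $D_1\subseteq\cB$ be a finite dimensional algebra containing $\gamma^{-j}(D_0)$ for $0\le j<N$. Choose a tower of height $N$ to which all elements of $u^jD_1$, $0\le j\le N$, are adapted. Then
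\begin{equation}\label{levels}
\gamma^j(ae_0)=e_j\gamma^j(a)\qquad(a\in D_1,\ 0\le j\le N).
\end{equation}
Let $q$ be the unit of the finite dimensional algebra $D=D_1e_0$, and put $q_j=\gamma^j(q)$. By \eqref{levels} we have $q_j\le e_j$ for $0\leq j\leq N$, and the algebra
$$
W=D\oplus\gamma(D)\oplus\dots\oplus\gamma^{N-1}(D)
$$
contains $\sum_je_ja=a$ for every $a\in D_0$. Choose $v$ for $W$ by Lemma \ref{inner}. Both $u^j$ and $v^j$ implement $\gamma^j$ on $D$ when $0\le j\le N$. In particular $w=v^{-N}u^Nq$ is a unitary in $q\cC q$ commuting with $D$.

The commutant of $D$ in $q\cC q$ is isomorphic to a finite direct sum of corners of $\cC$ defined by minimal projections of $D$. By Lemma \ref{two}, $w$ is therefore a product of two unitaries with finite spectrum in this commutant. Each of them is joined to $q$ by a path of length at most $\pi$ in the algebra it generates. Hence there are unitaries $w_0=q,w_1,\dots,w_N=w$ in $qCq$, commuting with $D$, such that $\|w_{j+1}-w_j\|\le2\pi/N$.

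The element $z_j=v^jw_ju^{-j}$ is a unitary in $q_jCq_j$ commuting with $\gamma^j(D)$. Moreover $z_0=q_0$ and $z_N=q_N$, and these two projections lie under $e_0$. It follows that
$$
z=1+\sum_{j=1}^{N-1}(z_j-q_j)
$$
is a unitary which commutes with $W$ and satisfies $zq_j=z_j$ for all $0\le j\le N$. For $0\le j<N$ we get
$zuq_jz^*=z_{j+1}uz_j^*=v^{j+1}w_{j+1}w_j^*v^{-j}$, and so
$$
v^*zu1_Wz^*-1_W=\sum_{j=0}^{N-1}v^j(w_{j+1}w_j^*-q)v^{-j}.
$$
The terms on the right lie in the mutually orthogonal corners $q_jCq_j$ and have norm at most $2\pi/N$. Hence $\|(u-z^*vz)1_W\|\le2\pi/N$, and $z^*C^*(W,v)z$ is the algebra we wanted.
\end{proof}

Let $e\in\cB$ be a projection of class $\one$. The dual action restricts to a $2\pi$-periodic flow $\theta$ on $eCe$, with $\theta_t(c)=e^{int}c$ for $c\in e\cC_ne$. Averaging over $\theta$ gives a faithful conditional expectation $\Phi:eCe\to eBe$. A state $\phi$ on $H$ defines a positive tracial functional $\tr_\phi$ on $\cB$ such that $\tr_\phi(q)=\phi([q])$ for projections $q$. Its restriction to $e\cB e$ extends to a trace state of $eBe$, and since $K_0(eBe)=H$, each trace state of $eBe$ arises from exactly one $\phi$. Put $\omega_\phi=\tr_\phi\circ\Phi$.

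\begin{lemma}\label{KMS}
The $\beta$-KMS states for $\theta$ are the states $\omega_\phi$ for which $\phi(xf)=e^{-\beta}\phi(f)$ for all $f\in H$.
\end{lemma}

\begin{proof}
If $\phi$ satisfies this condition, then $\tr_\phi\circ\gamma=e^{-\beta}\tr_\phi$. We must check that $\omega_\phi(ab)=e^{-n\beta}\omega_\phi(ba)$ for $a\in e\cC_ne$ and $b\in e\cC_me$. Both sides vanish unless $m=-n$. In that case $a=u^na'$ and $b=b'u^{-n}$ with $a',b'\in\cB$, and
$$
\omega_\phi(ab)=\tr_\phi(\gamma^n(a'b'))=e^{-n\beta}\tr_\phi(b'a')=e^{-n\beta}\omega_\phi(ba).
$$

Conversely, a $\beta$-KMS state is $\theta$-invariant and tracial on $eBe$, so it equals $\omega_\phi$ for some $\phi$. Choose $k>0$ with $k\le\one$ and $xk\le\one$. When $0\le f\le k$, there are projections $q,q'\in e\cB e$ of classes $f$ and $xf$, and $b\in\cB$ with $b^*b=\gamma(q)$ and $bb^*=q'$. Then $a=bu\in e\cC_1e$ and
$$
\phi(xf)=\omega_\phi(aa^*)=e^{-\beta}\omega_\phi(a^*a)=e^{-\beta}\phi(f).
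$$
Such $f$ generate $H$, by Riesz decomposition and because $k$ is an order unit.
\end{proof}

\begin{prop}\label{iso}
$eCe$ is $*$-isomorphic to $A$.
\end{prop}

\begin{proof}
The projection $e$ is full in $B$, hence in $C$. By (D) we may therefore identify $K_0(eCe)$ with $H/(1-x)H=G$, in such a way that the inclusion $eBe\subseteq eCe$ induces $f\mapsto f(1)$. Then $[e]=\one$ and $G^+\subseteq K_0(eCe)^+$.

For $\tau\in T$ put $\phi(f)=\tau(f(1))$. By Lemma \ref{KMS} the state $\omega_\phi$ is a trace, and it induces $\tau$ on $G$. It is faithful because $\Phi$ is faithful and $eBe$ is simple. So the class $g$ of a non-zero projection in a matrix algebra over $eCe$ satisfies $\tau(g)>0$ for all $\tau\in T$, and $g\in G^+$ by (B). Thus $eCe$ and $A$ have the same scaled dimension group. Since $eCe$ is AF by Proposition \ref{AF}, they are isomorphic by (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
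Transfer $\theta$ to $A$ by Proposition \ref{iso}. The statements for $\beta\neq0$ follow from Lemmas \ref{KMS} and \ref{eigen}. Every projection $q\in A$ is homotopic, and hence equivalent, to $\theta_t(q)$, and the projections span a dense subspace of $A$. So every trace state is $\theta$-invariant, that is, a $0$-KMS state.
\end{proof}

\section{Proof of Theorem \ref{stable} and Theorem \ref{unital}}

The algebra $A=pA_Fp$ is a simple unital AF algebra, and it is infinite dimensional because $G_0$ is not cyclic. Apply Theorem \ref{main} to $A$ and the compact set
$$
K=\{0\}\cup\Bigl\{\beta\in\R:\ \frac{e^{-\beta}}{1+e^{-\beta}}\in F_1\Bigr\}.
$$
To obtain Theorem \ref{unital} we only have to identify the trace states of $A$, that is, the states $\phi$ of $(G_0,G_F^+,1)$. As in the proof of Lemma \ref{eigen} we have $|\phi(f)|\le\max_F|f|$. The rational span of $G_0|_F$ is dense in the real continuous functions on $F$, so $\phi$ extends uniquely to a unital linear functional of norm one on that space. It is thus given by a unique Borel probability measure on $F$. Conversely, every such measure defines a state. This correspondence is a continuous affine bijection between compact Hausdorff spaces, hence a homeomorphism.

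For Theorem \ref{stable}, use (A) to identify $A_F$ with $A\otimes\mathbb K$ and $p$ with $1\otimes e_{11}$, where $\mathbb K$ denotes the compact operators. Consider the flow $\theta\otimes\operatorname{id}$, which fixes the full projection $p$. The statement for $\beta\neq0$ follows from Theorem \ref{unital} and (E). Applied to the trivial flow, (E) shows that restriction to $A$ is a bijection from the traces of $A_F$ onto the positive multiples of the trace states of $A$, and hence onto the non-zero bounded Borel measures on $F$. This bijection is an affine homeomorphism. Finally, a trace and its translates under the flow have the same restriction to $A$, so they coincide. Every trace is therefore a $0$-KMS weight. \qed

\end{document}
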